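\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\re}{\mathbb R}
\newcommand{\intQT}{\iint_{Q_T}}
\newcommand{\intO}{\int_\Omega}
\newcommand{\ue}{u^{\eps}}
\newcommand{\ve}{v^{\eps}}
\newcommand{\we}{w^{\eps}}

\title{A short proof of the fast reaction limit\\ in an aggregation model of cockroaches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Elia\v{s}, Izuhara, Mimura and Tang proved that their reaction-diffusion model for slowly and quickly moving cockroaches converges to a cross-diffusion system when the switching between the two states becomes instantaneous. We give a shorter proof, which uses no energy functional for the system, no gradient bound for the densities and no Aubin--Lions lemma. Testing each density equation on its own shows that the two states equilibrate. A contraction in $L^2$ then gives strong convergence. The argument is the same in all dimensions, applies to every weak solution, and needs neither differentiability nor growth conditions on the switching rates.
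\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Aggregation through slow and fast motion}

A population can form clusters even if its members move only at random, provided they slow down where a chemical signal tells them that others are near. Funaki, Izuhara, Mimura and Urabe \cite{FIMU} used this mechanism to model the aggregation of cockroaches. Elia\v{s}, Izuhara, Mimura and Tang \cite{EIMT} added the opposite effect, so that a very high pheromone level makes individuals speed up again. In both works the population is split into two states, and cross-diffusion appears when the exchange between them is fast. This way of producing cross-diffusion is due to Iida, Mimura and Ninomiya \cite{IMN}.

\subsection{Mathematical model}

Let $\ue_1$ and $\ue_2$ be the densities of slow and fast individuals, $\ue=\ue_1+\ue_2$ their sum, and $\ve$ the pheromone concentration. The model of \cite{EIMT} reads
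\begin{equation}\label{sys}
\left\{\begin{aligned}
\pa_t\ue_1&=d\Delta\ue_1+a_1(1-\ue)\ue_1-\eps^{-1}R^\eps,\\
\pa_t\ue_2&=(d+D)\Delta\ue_2+a_2(1-\ue)\ue_2+\eps^{-1}R^\eps,\\
\pa_t\ve&=D_v\Delta\ve+\alpha\ue-\beta\ve,
\end{aligned}\right.
\qquad R^\eps:=q(\ve)\ue_1-p(\ve)\ue_2,
\end{equation}
where $p$ and $q$ are the switching rates. As $\eps\to0$ one expects $R^\eps$ to vanish, which leads to
\begin{equation}\label{lim}
\left\{\begin{aligned}
\pa_tu&=\Delta\left[\left(d+D\frac{q(v)}{p(v)+q(v)}\right)u\right]+\frac{a_1p(v)+a_2q(v)}{p(v)+q(v)}(1-u)u,\\
\pa_tv&=D_v\Delta v+\alpha u-\beta v.
\end{aligned}\right.
\end{equation}
The main theorem of that paper, \cite[Theorem 3.1]{EIMT}, justifies this limit with strong convergence in $L^2$.

\subsection{Contribution of this work}

The proof in \cite{EIMT} is built on the concave energy
\[
\intO\left(q(\ve)^{\theta-1}(\ue_1)^\theta+p(\ve)^{\theta-1}(\ue_2)^\theta\right),\qquad 0<\theta<1,
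\]
which comes from Desvillettes and Trescases \cite{DT}. Its derivative contains seven remainder terms. Once these are estimated, upper bounds on $p(\ve)$ and $q(\ve)$ turn the dissipation into gradient bounds for the densities. The upper bounds require a distinction of three cases, one of which needs a second duality argument. Compactness then comes from a negative-norm estimate for $\pa_t\ue$ and the Aubin--Lions lemma. Energies weighted by the switching rates remain the main tool in later work on related systems, such as that of Brocchieri and Corrias \cite{BC} and of Bouton \cite{Bou}, where $\ve$ is bounded by the maximum principle.

\medskip
We replace all of these steps by two observations. The first is that \textit{the weights can be inserted after letting $\eps\to0$}. Multiply the equation of $\ue_i$ by $\eps\ue_i$ and by a non-negative test function. Apart from the switching term, everything is small or has a good sign, so that asymptotically
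\[
\ue_1R^\eps\le0\qquad\text{and}\qquad-\ue_2R^\eps\le0.
\]
No derivative is left in these inequalities. They can therefore be multiplied by the rough weights $q(\ve)$ and $p(\ve)$ and added, and the result is that $(R^\eps)^2$ vanishes in the limit. The rates are never differentiated.

The second observation is that the sum of the two density equations can be written as
\[
\ue=g^\eps+\kappa K(\ue_2-\ue_1),
\]
where $g^\eps$ solves a heat equation, $K$ has norm at most one on $L^2$, and $\kappa<1$. This one identity gives a bound in $L^{2+\delta}$ and, once the states have equilibrated, shows that a subsequence of $\ue$ is Cauchy in $L^2$.

\medskip
Several ingredients are known. Gaining integrability by perturbing a constant-coefficient operator goes back to Meyers \cite{Mey}. For reaction-diffusion systems it is the improved duality method of Ca\~nizo, Desvillettes and Fellner \cite{CDF}, also used in \cite{DT,EIMT}; we prove it in a fixed point form that suits weak solutions. Obtaining strong $L^2$ compactness from an equation $\pa_tz=\Delta(\mu z)+h$ without gradient bounds is the theme of Moussa \cite{Mou}, and Bothe, Pierre and Rolland \cite{BPR} combined the $L^2$ approach with an entropy to treat a fast reaction limit. Inequality \eqref{L4} below is a variant of one by Lions and Villani \cite{LV}, and the lower bound for $\ve$ is as in \cite{EIMT}. To our knowledge, the first observation has not been used for such limits before. The proof quotes only classical analysis, the deepest result being maximal regularity for the heat equation.

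\medskip
\noindent\textbf{Plan of the paper}: Section \ref{sec:limit} states and proves the convergence theorem. For completeness, the Appendix constructs weak solutions for fixed $\eps$.

\section{Singular limit of problem (\ref{sys}) as \texorpdfstring{$\eps\to0$}{epsilon tends to 0}}\label{sec:limit}

Let $\Omega\subset\re^N$, $N\ge1$, be a smooth bounded domain with outer normal $\nu$, let $T>0$, and put $Q_T=\Omega\times(0,T)$. The constants $d,D,D_v,\alpha,\beta$ are positive, and $a_1,a_2\ge0$. Both systems carry homogeneous Neumann conditions. The initial data are $(u_{1,0},u_{2,0},v_0)$ for \eqref{sys} and $(u_0,v_0)$ for \eqref{lim}, where $u_0=u_{1,0}+u_{2,0}$. We assume the following.
\begin{itemize}
\item[(A1)] The functions $p,q:[0,\infty)\to[0,\infty)$ are continuous, and $p+q>0$ on $(0,\infty)$.
\item[(A2)] The data satisfy $v_0\in H^1(\Omega)\cap L^\infty(\Omega)$, $v_0\ge\underline v>0$, and $0\le u_{1,0},u_{2,0}\in L^{2+\delta_0}(\Omega)$ with $\delta_0>0$.
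\end{itemize}

\begin{definition}\label{def}
Given $z,y,h\in L^1(Q_T)$ and $z_0\in L^1(\Omega)$, we say that $\pa_tz=\Delta y+h$, $z(0)=z_0$, holds weakly if
\begin{equation}\label{weak}
-\intQT(z\,\pa_t\varphi+y\,\Delta\varphi)=\intO z_0\,\varphi(\cdot,0)+\intQT h\varphi
\end{equation}
for all $\varphi\in C^{2,1}(\overline{Q_T})$ with $\varphi(\cdot,T)=0$ and $\pa_\nu\varphi=0$ on $\pa\Omega\times(0,T)$. A weak solution of \eqref{sys} or \eqref{lim} consists of non-negative functions in $L^2(Q_T)$ for which every equation of the system holds weakly.
\end{definition}

These are the notions of \cite[Definitions 3.1 and 3.2]{EIMT}. In particular $R^\eps\in L^1(Q_T)$, so that the integrals make sense.

\begin{theorem}\label{thm}
Assume {\rm(A1)} and {\rm(A2)}. Let $(\ue_1,\ue_2,\ve)$ be any weak solutions of \eqref{sys}, for a sequence $\eps\to0$. Then there are $\delta\in(0,\delta_0]$, $u_1,u_2\in L^{2+\delta}(Q_T)$ and $v\in L^2(Q_T)$ such that, along a subsequence,
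\[
\ue_1\to u_1,\qquad\ue_2\to u_2,\qquad\ve\to v\qquad\text{strongly in }L^2(Q_T).
\]
With $u=u_1+u_2$ we have
\begin{equation}\label{equil}
u_1=\frac{p(v)}{p(v)+q(v)}\,u,\qquad u_2=\frac{q(v)}{p(v)+q(v)}\,u\qquad\text{a.e. in }Q_T,
\end{equation}
and $(u,v)$ is a weak solution of \eqref{lim}.
\end{theorem}

\begin{remark}\label{rem}
This contains \cite[Theorem 3.1]{EIMT}. There it is assumed in addition that $a_1,a_2>0$, that $p,q$ are $C^1$ and positive on $(0,\infty)$ with $p'/p$ and $q'/q$ bounded, and that
\begin{itemize}
\item[(A3)] either (a) $N\le2$; or (b) $N\ge3$ and $p,q$ are bounded; or (c) $N\ge3$ and $C_{\mathrm{mr},r}<(2d+D)/D$ for some $r>(N+2)/2$, with $C_{\mathrm{mr},r}$ as in Lemma \ref{lem:mr}.
\end{itemize}
Existence for fixed $\eps$ is a separate statement, \cite[Proposition 3.2]{EIMT}, which our proof does not use; see the Appendix. The energy method also yields gradient bounds and a rate of equilibration. These are not part of the theorem, and we do not recover them.
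\end{remark}

We use the following notation.
\begin{itemize}
\item $\|\cdot\|_r$ is the norm of $L^r=L^r(Q_T)$, and also the operator norm on this space. $W^{2,1}_r$ is the space of $z$ with $z,\pa_tz,\na z,\na^2z\in L^r$. It embeds compactly into $L^r$ by Rellich's theorem.
\item We take $\eps\le1$. Constants $C$ never depend on $\eps$.
\item With $d_1=d$, $d_2=d+D$, $R^\eps_1=R^\eps$ and $R^\eps_2=-R^\eps$, the density equations become
\begin{equation}\label{ui}
\pa_t\ue_i-d_i\Delta\ue_i=f^\eps_i-\eps^{-1}R^\eps_i,\qquad f_i^\eps:=a_i(1-\ue)\ue_i\le a_i.
\end{equation}
We also put $f^\eps=f^\eps_1+f^\eps_2$ and $\we=\ue_2-\ue_1$, so that $|\we|\le\ue$.
\end{itemize}

\subsection{The total density for fixed \texorpdfstring{$\eps>0$}{epsilon}}

For $\mu>0$, the Neumann heat semigroup $e^{t\mu\Delta}$ preserves positivity and constants, and is a contraction on each $L^r(\Omega)$. For integrable $z_0$ and $h$, the unique weak solution of $\pa_tz=\mu\Delta z+h$, $z(0)=z_0$, is given by Duhamel's formula
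\[
z=e^{t\mu\Delta}z_0+S_\mu h,\qquad(S_\mu h)(t):=\int_0^te^{(t-\tau)\mu\Delta}h(\tau)\,\mathrm d\tau.
\]

\begin{lemma}[Maximal regularity, \cite{LSU,Lam}]\label{lem:mr}
For $1<r<\infty$, the map $S_\mu$ is bounded from $L^r$ to $W^{2,1}_r$. In particular, $\|\mu\Delta S_\mu h\|_r\le C_{\mathrm{mr},r}\|h\|_r$ for some constant $C_{\mathrm{mr},r}$. The map $z_0\mapsto e^{t\mu\Delta}z_0$ is bounded from $H^1(\Omega)$ to $W^{2,1}_2$. In both cases the image satisfies the Neumann condition for a.e.\ $t$.
\end{lemma}

Define
\[
m=d+\frac D2,\qquad\kappa=\frac{D}{2d+D}<1,\qquad K=m\Delta S_m,\qquad g^\eps=e^{tm\Delta}u_0+S_mf^\eps.
\]

\begin{lemma}\label{lem:id}
We have $\|K\|_2\le1$, and every weak solution of \eqref{sys} satisfies
\begin{equation}\label{id}
\ue=g^\eps+\kappa K\we.
\end{equation}
\end{lemma}

\begin{proof}
Let $h\in L^2$ and $z=S_mh$. Multiplying $\pa_tz-m\Delta z=h$ by $-m\Delta z$ gives
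\[
\frac m2\intO|\na z(T)|^2+\|Kh\|_2^2=-\intQT h\,Kh\le\|h\|_2\|Kh\|_2,
\]
which proves the first claim.

Adding the equations \eqref{ui} shows that $\pa_t\ue=m\Delta(\ue+\kappa\we)+f^\eps$ holds weakly. For $\theta\in C_c^\infty(Q_T)$, use the test function $\varphi=S_m^*\theta$, that is, $\varphi(t)=\int_t^Te^{(\tau-t)m\Delta}\theta(\tau)\,\mathrm d\tau$. It satisfies $-\pa_t\varphi-m\Delta\varphi=\theta$ and $\Delta\varphi=S_m^*\Delta\theta$. Hence
\[
\intQT\ue\theta=\intO u_0\,\varphi(\cdot,0)+\intQT f^\eps S_m^*\theta+\kappa m\intQT\we S_m^*\Delta\theta=\intQT(g^\eps+\kappa K\we)\,\theta.\qedhere
\]
\end{proof}

\subsection{Estimates uniform in \texorpdfstring{$\eps$}{epsilon}}

\begin{proposition}\label{prop}
Assume {\rm(A1)} and {\rm(A2)}. There is $0<\delta\le\min\{1,\delta_0\}$ with the following properties.
\begin{itemize}
\item[(i)] The sequence $\ue$ is bounded in $L^{2+\delta}$, and $g^\eps$ is relatively compact in $L^2$.
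\item[(ii)] We have $\ve\ge v_*:=e^{-\beta T}\underline v$, and $\ve$ is relatively compact in $L^2$. For each $\chi\in C_c^\infty(\re)$, the sequence $\chi(\ve)$ is bounded in $W^{2,1}_2$.
\item[(iii)] For all non-negative $\chi\in C_c^\infty(\re)$ and $\varphi\in C_c^\infty(Q_T)$,
\[
\intQT\varphi\,\chi(\ve)\,\ue_iR^\eps_i\le C_{\varphi,\chi}\,\eps^{\delta/2},\qquad i=1,2.
\]
\end{itemize}
\end{proposition}

We prove the three parts in turn. The cut-off $\chi$ serves only to handle unbounded rates; for bounded $p$ and $q$ one can take $\chi\equiv1$ throughout.

\subsubsection{Higher integrability}

\begin{proof}[Proof of Proposition \ref{prop} (i)]
By Lemmas \ref{lem:mr} and \ref{lem:id} and the Riesz--Thorin theorem, $\|K\|_s\le\|K\|_4^{2-4/s}$ for $2\le s\le4$. Since $\kappa<1$, we can fix $s=2+\delta$ with $0<\delta\le\min\{1,\delta_0\}$ and $\kappa\|K\|_s<1$.

From $f^\eps\le a_1+a_2$ we get $g^\eps\le G:=e^{tm\Delta}u_0+(a_1+a_2)T\in L^s$. Thus \eqref{id} gives
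\begin{equation}\label{pointwise}
|\we|\le\ue\le G+\kappa|K\we|.
\end{equation}
To see that $\we\in L^s$, write $\we=\eta\,(G+\kappa|K\we|)$ with a measurable function $|\eta|\le1$. The map $z\mapsto\eta\,(G+\kappa|Kz|)$ is a strict contraction both on $L^2$ and on $L^s\subset L^2$. Its fixed point in $L^s$ must therefore be its unique fixed point in $L^2$, which is $\we$. We may now take $L^s$ norms in \eqref{pointwise}, and obtain
\begin{equation}\label{Ls}
\|\ue\|_s\le\frac{\|G\|_s}{1-\kappa\|K\|_s}.
\end{equation}

It follows that $f^\eps$ is bounded in $L^{s/2}$. By Lemma \ref{lem:mr}, $g^\eps$ is relatively compact in $L^{s/2}$. It is also bounded in $L^s$ by \eqref{id}, hence relatively compact in $L^2$ by interpolation.
\end{proof}

\subsubsection{The pheromone}

\begin{proof}[Proof of Proposition \ref{prop} (ii)]
Duhamel's formula gives
\[
e^{\beta t}\ve=e^{tD_v\Delta}v_0+S_{D_v}(\alpha e^{\beta t}\ue)\ge\underline v.
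\]
By part (i) and Lemma \ref{lem:mr}, $\ve$ is bounded in $W^{2,1}_2$, and so relatively compact in $L^2$.

The function $\chi(\ve)$ and its first derivatives are clearly bounded in $L^2$. Moreover,
\[
|\na^2\chi(\ve)|\le C|\na^2\ve|+C\frac{|\na\ve|^2}{1+\ve}.
\]
It is thus enough to show that every $0\le z\in H^2(\Omega)$ with $\pa_\nu z=0$ satisfies
\begin{equation}\label{L4}
I:=\intO\frac{|\na z|^4}{(1+z)^2}\le C\intO|\na^2z|^2.
\end{equation}
For smooth $z$ this follows from one integration by parts:
\[
I=-\intO|\na z|^2\,\na z\cdot\na\frac1{1+z}=\intO\frac{\operatorname{div}(|\na z|^2\na z)}{1+z}\le C\,I^{1/2}\,\|\na^2z\|_{L^2(\Omega)}.
\]
In general, apply \eqref{L4} to $e^{\tau\Delta}z$, which tends to $z$ in $H^2(\Omega)$ as $\tau\to0$, and use Fatou's lemma.
\end{proof}

\subsubsection{A one-sided bound for the switching term}

\begin{proof}[Proof of Proposition \ref{prop} (iii)]
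The right-hand side of \eqref{ui} is only known to be integrable, so we test with a bounded approximation of $\ue_i$. Define the smooth convex function $B$ on $[0,\infty)$ by $B(0)=0$ and $B'(y)=y/(1+\sqrt\eps\,y)$. Then
\begin{equation}\label{B}
0\le B'(y)\le\eps^{-1/2},\qquad0\le B(y)\le\eps^{-1/2}y,\qquad0\le y-B'(y)\le\eps^{\delta/2}y^{1+\delta},
\end{equation}
where the last bound uses $x/(1+x)\le x^\delta$ with $x=\sqrt\eps\,y$.

By part (ii), $\psi:=\varphi\,\chi(\ve)\ge0$ is bounded in $W^{2,1}_2\cap L^\infty$, and it has compact support in $Q_T$. For smooth $z\ge0$, convexity gives
\[
(\pa_t-d_i\Delta)B(z)\le B'(z)\,(\pa_t-d_i\Delta)z.
\]
Apply this to a space-time mollification of $\ue_i$, multiply by $\eps\psi$, and move the derivatives on the left onto $\psi$. Since $B'$ is bounded and continuous, we can then remove the mollification: $B(z)$ converges in $L^2_{\rm loc}$ and the right-hand side converges in $L^1_{\rm loc}$. Using \eqref{ui} and \eqref{B}, we find
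\begin{align*}
\intQT\psi B'(\ue_i)R^\eps_i
&\le\eps\intQT\Big(B(\ue_i)(\pa_t\psi+d_i\Delta\psi)+\psi B'(\ue_i)f^\eps_i\Big)\\
&\le\sqrt\eps\,\Big(\|\ue_i\|_2\,\|\pa_t\psi+d_i\Delta\psi\|_2+a_i\|\psi\|_1\Big)\le C\sqrt\eps.
\end{align*}
As $\chi p$ and $\chi q$ are bounded, we have $|\psi R^\eps_i|\le C\ue$. Therefore, by \eqref{B} and part (i),
\[
\intQT\psi\,\big(\ue_i-B'(\ue_i)\big)R^\eps_i\le C\eps^{\delta/2}\intQT(\ue)^{2+\delta}\le C\eps^{\delta/2}.
\]
Adding the two estimates proves (iii).
\end{proof}

\subsection{Passage to the limit}

By Proposition \ref{prop}, we can fix a subsequence along which $g^\eps$ converges in $L^2$, and $\ve\to v\ge v_*$ in $L^2$ and almost everywhere. Put
\[
b_1=\frac q{p+q},\qquad b_2=\frac p{p+q},\qquad Z^\eps=b_1(\ve)\ue_1-b_2(\ve)\ue_2=\frac{R^\eps}{p(\ve)+q(\ve)}.
\]
The $b_i$ are continuous on $(0,\infty)$ with values in $[0,1]$. Hence $|Z^\eps|\le\ue$ and, by dominated convergence,
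\begin{equation}\label{bconv}
b_i(\ve)\to b_i(v)\quad\text{in }L^r\text{ for every }r<\infty.
\end{equation}

\begin{lemma}\label{lem:Z}
Along this subsequence, $Z^\eps\to0$ strongly in $L^2$.
\end{lemma}

\begin{proof}
Fix $n>v_*$ and $0\le\chi\in C_c^\infty(\re)$ with $\chi=1$ on $[0,n]$. The functions $F_i^\eps:=\chi(\ve)\ue_iR^\eps_i$ satisfy $|F^\eps_i|\le C_\chi(\ue)^2$, so they are bounded in $L^{1+\delta/2}$. Let $\gamma=1+2/\delta$ be the conjugate exponent. For any $0\le\varphi\in C_c^\infty(Q_T)$, write $b_i(\ve)=\varphi+(b_i(\ve)-\varphi)$. Proposition \ref{prop}~(iii), H\"older's inequality and \eqref{bconv} give
\[
\limsup_{\eps\to0}\intQT b_i(\ve)F^\eps_i\le C_\chi\|b_i(v)-\varphi\|_\gamma,
\]
with $C_\chi$ independent of $\varphi$. Since $b_i(v)\ge0$, we can choose $\varphi$ to make the right-hand side arbitrarily small. The left-hand side is therefore at most zero for $i=1,2$. On the other hand,
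\[
b_1(\ve)F^\eps_1+b_2(\ve)F^\eps_2=\chi(\ve)\big(p(\ve)+q(\ve)\big)(Z^\eps)^2\ge0,
\]
and $p+q$ has a positive minimum on $[v_*,n]$. Thus $\iint_{\{\ve\le n\}}(Z^\eps)^2\to0$.

On the remaining set, the inequalities of H\"older and Chebyshev give
\[
\iint_{\{\ve>n\}}(Z^\eps)^2\le\|\ue\|_{2+\delta}^2\,|\{\ve>n\}|^{1/\gamma}\le Cn^{-2/\gamma},
\]
with $C$ independent of $n$. Let $\eps\to0$ and then $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
Let $\sigma^\eps=b_1(\ve)-b_2(\ve)$ and $\sigma=b_1(v)-b_2(v)$. Since $b_1+b_2=1$, we have $\we=\sigma^\eps\ue-2Z^\eps$. Lemma \ref{lem:Z}, \eqref{bconv} and the bound for $\ue$ in $L^{2+\delta}$ then imply
\[
\rho^\eps:=\we-\sigma\ue=(\sigma^\eps-\sigma)\ue-2Z^\eps\to0\quad\text{in }L^2.
\]
Identity \eqref{id} now reads $\ue=g^\eps+\kappa K(\sigma\ue+\rho^\eps)$. Subtract it for two values $\eps$ and $\eps'$. As $\|K\|_2\le1$ and $|\sigma|\le1$, we get
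\[
(1-\kappa)\,\|\ue-u^{\eps'}\|_2\le\|g^\eps-g^{\eps'}\|_2+\|\rho^\eps-\rho^{\eps'}\|_2.
\]
So $\ue$ is a Cauchy sequence in $L^2$. Its limit $u\ge0$ belongs to $L^{2+\delta}$ by \eqref{Ls} and Fatou's lemma. Moreover $\we\to\sigma u$, and therefore
\[
\ue_1=\frac{\ue-\we}2\to b_2(v)u=:u_1,\qquad\ue_2=\frac{\ue+\we}2\to b_1(v)u=:u_2\qquad\text{in }L^2.
\]
This proves the convergence and \eqref{equil}.

Finally, the equations
\[
\pa_t\ue=\Delta(d\ue+D\ue_2)+(1-\ue)(a_1\ue_1+a_2\ue_2),\qquad\pa_t\ve=D_v\Delta\ve+\alpha\ue-\beta\ve
\]
hold weakly with initial data $u_0$ and $v_0$. Every term is at most quadratic in functions that converge in $L^2$, so we can pass to the limit in \eqref{weak}. Inserting \eqref{equil} shows that $(u,v)$ is a weak solution of \eqref{lim}.
\end{proof}

\appendix
\section{Weak solutions for fixed \texorpdfstring{$\eps>0$}{epsilon}}

Estimate \eqref{Ls} also yields existence, by a standard approximation similar to that of \cite[Appendix B]{EIMT}. This is the only place where (A3) appears. In case (c) we construct solutions only for $u_0\in L^r(\Omega)$. That condition is not listed in \cite{EIMT}, but the treatment of case (c) there relies on it too, since the bound in the proof of \cite[Proposition 3.3 (ii)]{EIMT} contains $\|u_0\|_{L^r(\Omega)}$. Theorem \ref{thm} does not need it.

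\begin{proposition}
Assume {\rm(A1)}, {\rm(A2)} and {\rm(A3)}, with $u_0\in L^r(\Omega)$ in case {\rm(c)}. Then \eqref{sys} has a weak solution for every $\eps>0$.
\end{proposition}

\begin{proof}
Choose bounded Lipschitz functions $p_n,q_n\ge0$ that converge locally uniformly to $p,q$ and, in case (b), are bounded uniformly in $n$. Consider \eqref{sys} with these rates and with initial data $\min\{u_{i,0},n\}$ and $v_0$. The reaction terms are locally Lipschitz and quasi-positive, so a non-negative classical solution exists as long as it stays bounded \cite[Lemma 1.1]{Pie}. Each reaction term is at most $C_{n,\eps}(u_1+u_2)$. By Duhamel's formula and Gronwall's lemma, the solution $(u_{1,n},u_{2,n},v_n)$ is global.

The proof of \eqref{Ls} does not involve the rates, and it is valid for any $s>2$ with $\kappa\|K\|_s<1$ and $u_0\in L^s(\Omega)$. Take $s=2+\delta$ in cases (a) and (b), and $s=r$ in case (c). Then $u_n=u_{1,n}+u_{2,n}$ is bounded in $L^s$, and so is $v_n$, because
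\[
0\le v_n\le\|v_0\|_{L^\infty(\Omega)}+\alpha S_{D_v}u_n.
\]
In cases (a) and (c) we have $s>(N+2)/2$, so $W^{2,1}_s$ embeds into $L^\infty$ \cite[Chapter II, Lemma 3.3]{LSU} and $v_n$ is uniformly bounded. Hence $p_n(v_n)$ and $q_n(v_n)$ are uniformly bounded in all three cases, and the reaction terms are bounded in $L^{s/2}$ independently of $n$.

By Duhamel's formula and Lemma \ref{lem:mr}, a subsequence of $(u_{1,n},u_{2,n},v_n)$ converges in $L^1$ and almost everywhere, with limit in $L^s$. The reaction terms converge almost everywhere, hence in $L^1$ by Vitali's theorem. Passing to the limit in \eqref{weak} gives a weak solution. The approximations do not depend on $T$, so a diagonal subsequence gives one solution for all $T>0$.
\end{proof}

\end{document}
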